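\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist{nosep}

\title{Gromov--Hausdorff Distances Between Spheres:\\
A Short Proof of the Coindex Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lim, M\'emoli and Wang proved that the Vietoris--Rips coindex bound
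\(\tfrac12c_{m,n}\le\dgh(\Sph^m,\Sph^n)\) can be off by a factor tending
to two, and that it is strict when \(m\ge3\) and \(n\) is large. Their
estimate of the distance uses interleavings of Borsuk graphs, a Voronoi
discretization, and the spherical isodiametric theorem. We prove their
theorem without these tools. Placing both spheres in one metric space and
measuring the set of nearby pairs in two ways gives
\[
 \dgh(\Sph^m,\Sph^n)\ge\arcsin\bigl((\rho/\pi)^{m/n}\bigr)-\rho
 \qquad(0<\rho\le\pi).
\]
The volume upper bounds needed for this inequality and for \(c_{m,n}\)
both come from projecting a sphere onto a hyperplane. The resulting
constants are slightly better than the original ones.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 53C23; secondary 51F30, 52A40, 55M20.

\smallskip
\noindent\textbf{Keywords.}
Gromov--Hausdorff distance, spheres, Vietoris--Rips coindex, orthogonal
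projection, double counting.

\section{Introduction}
\label{sec:intro}

The Gromov--Hausdorff distance measures how closely two compact metric
spaces can be made to fit inside a third. It is hard to evaluate even for
the most symmetric spaces. For unit spheres with their geodesic metrics,
its systematic study began with Lim, M\'emoli and Smith \cite{LMS}, who
obtained lower bounds from versions of the Borsuk--Ulam theorem. Adams et
al.\ \cite{Polymath} strengthened these bounds by means of Vietoris--Rips
complexes.

We recall the definitions. For compact metric spaces \(X\) and \(Y\), the
number \(\dgh(X,Y)\) is the infimum of the Hausdorff distances between
isometric copies of \(X\) and \(Y\) in a common metric space. It never
exceeds half the larger of the two diameters \cite[Chapter~7]{BBI}, so
\begin{equation}
\label{eq:diameter}
 \dgh(\Sph^m,\Sph^n)\le\frac\pi2.
\end{equation}
A finite subset of \(\Sph^m\) spans a simplex of the \emph{Vietoris--Rips
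complex} \(\VR(\Sph^m;r)\) when its diameter is at most \(r\). Negating
vertices defines an involution of the realization \(|\VR(\Sph^m;r)|\), and
a map is \emph{odd} if it commutes with the involutions. The
\emph{coindex} of the realization is the supremum of the \(k\) for which
it receives a continuous odd map from \(\Sph^k\). Put
\[
 c_{m,n}:=\inf\bigl\{r\ge0:\coind|\VR(\Sph^m;r)|\ge n\bigr\},
 \qquad
 R(m,n):=\frac{\dgh(\Sph^m,\Sph^n)}{\tfrac12c_{m,n}}.
\]

The main result of \cite{Polymath} says that \(R(m,n)\ge1\), and
Question~8.1 there asks whether equality always holds. It does hold for
\(m=1\) \cite{Polymath,HJ}. Lim, M\'emoli and Wang \cite{LMW} showed that
it fails in general, by proving the theorem below. Our purpose is to give
a simpler proof of it.

\begin{maintheorem}[Lim--M\'emoli--Wang]
Let \(1\le m<n\) be integers, and set
\[
 \gamma_{m,n}:=\sqrt{\frac mn}
 \left(\frac\pi2+\sqrt{\log\frac{en}{m}}\right).
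\]
Limits refer to arbitrary sequences of such pairs.
\begin{enumerate}[label=(\Roman*),ref=(\Roman*)]
\item\label{I} The threshold satisfies
\(c_{m,n}\le\pi-\arcsin(n^{-1/m})\), and it tends to \(\pi/2\) when
\((\log n)/m\to0\).
\item\label{II} The distance satisfies
\[
 0\le\frac\pi2-\dgh(\Sph^m,\Sph^n)\le\gamma_{m,n}.
\]
It therefore tends to \(\pi/2\) when \(m/n\to0\), with error
\(O_m\bigl(\sqrt{(\log n)/n}\bigr)\) if \(m\) is fixed.
\item\label{III} Each \(m\ge3\) admits an integer \(N_m>m\) with
\[
 \dgh(\Sph^m,\Sph^n)-\frac12c_{m,n}\ge\frac14n^{-1/m}>0
 \qquad(n\ge N_m).
\]
\end{enumerate}
Finally, \(R(m,n)\le2\) for all pairs, and \(R(m,n)\to2\) when both
\((\log n)/m\) and \(m/n\) tend to zero.
\end{maintheorem}

The proof gives a little more. Part~\ref{II} holds with \(\gamma_{m,n}\)
replaced by the smaller number
\begin{equation}
\label{eq:beta}
 \beta_{m,n}:=\sqrt{\frac mn}\left(1+\sqrt{\log\frac{\pi^2n}{m}}\right).
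\end{equation}
In part~\ref{III} one can take \(N_m=\lceil m\,36^{2m/(m-2)}\rceil\),
where \cite{LMW} has \(40\) in place of \(36\).

\paragraph{Proof strategy and organization.}
The difficulty lies in part~\ref{II}. In \cite{LMW}, a correspondence is
converted into an interleaving of Borsuk graph filtrations. The graph
homomorphisms need not be measurable, so they are discretized on Voronoi
cells. The cells are then controlled by the spherical isodiametric theorem,
quoted from B\"or\"oczky and Sagmeister \cite{BS}, for diameters close to
\(\pi\). This is the harder range in the proof given in \cite{BS}.

Two observations remove these steps. First, once both spheres lie in one
metric space, the pairs of nearby points form a \emph{closed} subset of
\(\Sph^n\times\Sph^m\), and Fubini's theorem applies to it directly.
Second, the extremality of caps is not needed. It is enough that a subset
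of \(\Sph^n\) of diameter at most \(2s\le\pi\) has normalized measure at
most \(\sin^ns\), and this can be read off from its projections to
hyperplanes.

Section~\ref{sec:coindex} records the projection formula and uses it to
prove part~\ref{I}. Section~\ref{sec:distance} uses it again to prove
part~\ref{II}, and Section~\ref{sec:consequences} deduces the rest. The
Euclidean isodiametric inequality enters once, and we include its short
proof. Beyond basic measure theory and \eqref{eq:diameter}, the only
result quoted without proof is the classical Borsuk--Ulam theorem, which
serves only to show that \(c_{m,n}\ge\pi/2\).

\paragraph{Earlier work.}
The construction for part~\ref{I} is that of \cite[Section~2]{LMW}, in
shortened form. It joins the Gilbert--Varshamov argument (see \cite{BN})
to a map related to one of Adams, Bush and Frick \cite{ABF}. The final
comparison also follows \cite{LMW}. Averaging over the centers of caps
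appears in \cite[Proposition~3.5]{LMW}, and is a continuous analogue of
the no-homomorphism lemma of Albertson and Collins \cite{AC}. Related
bounds announced by Mallick are reported in \cite[Section~3]{LMW}. Volume
comparisons for this problem go back to Colding's method; see
\cite[Proposition~1.2]{LMS}. The proof of Lemma~\ref{lem:diameter} adapts
the classical use of Cauchy's projection formula to bound the surface area
of a convex body by its diameter; see, for example,
\cite[Proposition~3.6]{CCC}. Deriving spherical concentration from a
Euclidean volume inequality is also a known idea \cite{ABV}.

\section{The coindex threshold}
\label{sec:coindex}

This section proves part~\ref{I}. We write \(\sigma_d\) for the uniform
probability measure on \(\Sph^d\), where \(d\ge1\).

\paragraph{Projection to a hyperplane.}
For \(u\in\Sph^d\), let \(P_u\) be the orthogonal projection onto
\(u^\perp\). Define a probability measure on \(\Sph^d\) by
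\[
 d\nu_u(x):=\kappa_d\,|\langle u,x\rangle|\,d\sigma_d(x).
\]
The normalizing constant \(\kappa_d\) does not depend on \(u\).

\begin{lemma}[Projection formula]
\label{lem:projection}
The image of \(\nu_u\) under \(P_u\) is the uniform probability measure on
the unit ball of \(u^\perp\). Consequently, for \(0<\theta<\pi/2\), the
double cap \(D_u:=\{x\in\Sph^d:|\langle u,x\rangle|>\cos\theta\}\)
satisfies \(\sigma_d(D_u)<\sin^d\theta\).
\end{lemma}

\begin{proof}
The two open hemispheres centered at \(\pm u\) are the graphs of
\(\pm\sqrt{1-|z|^2}\) over the open unit ball of \(u^\perp\). On each, the
area element is \(dz/\sqrt{1-|z|^2}=dz/|\langle u,x\rangle|\). This proves
the first claim. Since \(D_u=\{x:|P_ux|<\sin\theta\}\), it follows that
\(\nu_u(D_u)=\sin^d\theta\). The density of \(\nu_u\) has mean one and is
larger on \(D_u\) than anywhere on the complement, which has positive
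measure. Hence \(\nu_u(D_u)>\sigma_d(D_u)\).
\end{proof}

\paragraph{Odd maps from separated lines.}

\begin{proposition}[Bounds for the threshold]
\label{prop:threshold}
For \(1\le m<n\),
\[
 \frac\pi2\le c_{m,n}\le\pi-\arcsin(n^{-1/m}).
\]
\end{proposition}

\begin{proof}
Take \(\theta:=\arcsin(n^{-1/m})\). By Lemma~\ref{lem:projection}, each
double cap \(D_u\subset\Sph^m\) has measure less than \(1/n\), so \(n\) of
them cannot cover \(\Sph^m\). We can thus pick \(x_0,\dots,x_n\in\Sph^m\)
in turn, each outside the double caps of its predecessors. For \(i\ne j\)
we have \(|\langle x_i,x_j\rangle|\le\cos\theta\), so \(\pm x_i\) and
\(\pm x_j\) are at distance at most \(\pi-\theta\) for all choices of
signs. Therefore
\[
 (t_0,\dots,t_n)\longmapsto\sum_{i:\,t_i\ne0}t_i^2\,[\sgn(t_i)x_i]
\]
is an odd map \(\Sph^n\to|\VR(\Sph^m;\pi-\theta)|\). It is continuous,
because it takes values in a finite subcomplex and its barycentric
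coordinate at the vertex \(\pm x_i\) is \(\max\{\pm t_i,0\}^2\). This gives
the upper bound.

The lower bound is standard. If \(r\le\pi/2\), the vertices of any simplex
of \(\VR(\Sph^m;r)\) have nonnegative inner products. The continuous odd
map \(\sum\lambda_i[y_i]\mapsto\sum\lambda_iy_i\in\R^{m+1}\) then has no
zero, as \(|\sum\lambda_iy_i|^2\ge\sum\lambda_i^2>0\). By the Borsuk--Ulam
theorem \cite[Theorem~2.1.1]{Matousek}, every continuous odd map
\(\Sph^k\to\R^{m+1}\) with \(k>m\) has a zero. So
\(\coind|\VR(\Sph^m;r)|\le m<n\).
\end{proof}

\paragraph{Proof of part~\ref{I} of the Main Theorem.}
The inequality is in Proposition~\ref{prop:threshold}. If
\((\log n)/m\to0\), then \(n^{-1/m}\to1\), and the upper bound of the
proposition converges to its lower bound \(\pi/2\).\qed

\section{Double counting and the Gromov--Hausdorff distance}
\label{sec:distance}

This section proves part~\ref{II}. We bound the measure of a set of given
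diameter from above and the measure of a cap from below. Fubini's theorem
then compares the two.

\paragraph{Sets of bounded diameter.}
The next result is classical. For completeness we give the usual
symmetrization proof \cite[Section~2.2]{EG}, in the fiberwise form of
\cite{McMullen}.

\begin{theorem}[Bieberbach--Urysohn]
\label{thm:euclidean}
A compact set \(K\subset\R^d\) of diameter at most \(2h\) has volume at
most that of a ball of radius \(h\).
\end{theorem}

\begin{proof}
Write points as \((z,t)\), with \(t\) the \(i\)th coordinate, and replace
\(K\) by the compact set
\[
 K':=\bigl\{\bigl(z,\tfrac{a-b}2\bigr):(z,a),(z,b)\in K\bigr\}.
\]
The volume does not decrease: a nonempty fiber \(F\subset\R\) becomes
\(\frac12(F-F)\), which contains both
\(\frac12(F-\min F)\subset[0,\infty)\) and its negative. The diameter does
not increase: the difference of \((z,\frac{a-b}2)\) and
\((z',\frac{a'-b'}2)\) is the midpoint of \((z-z',a-a')\) and
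\((z-z',b'-b)\), each of length at most \(2h\). The set \(K'\) is
invariant under changing the sign of the \(i\)th coordinate, and it keeps
any such invariance of \(K\) in the other coordinates. Applying this for
\(i=1,\dots,d\) yields a set symmetric about the origin and of diameter at
most \(2h\). Such a set lies in the ball of radius \(h\) about the origin.
\end{proof}

\begin{lemma}[Two volume estimates]
\label{lem:diameter}
Let \(0<s\le\pi/2\) and \(0<\rho\le\pi\).
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{a} A closed set \(A\subset\Sph^d\) of geodesic diameter at
most \(2s\) has \(\sigma_d(A)\le\sin^ds\).
\item\label{b} A cap of radius \(\rho\) in \(\Sph^d\) has measure at least
\((\rho/\pi)^d\).
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{a} The Euclidean diameter of \(A\), and hence of \(P_uA\), is at most
\(2\sin s\). By Lemma~\ref{lem:projection} and
Theorem~\ref{thm:euclidean},
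\(\nu_u(A)\le\nu_u(P_u^{-1}(P_uA))\le\sin^ds\) for every \(u\). The density
\(\kappa_d|\langle u,x\rangle|\) is symmetric in \(u\) and \(x\), so its
mean over \(u\) is one. Thus
\[
 \sigma_d(A)=\int_{\Sph^d}\nu_u(A)\,d\sigma_d(u)\le\sin^ds.
\]

\ref{b} Put \(\lambda:=\rho/\pi\). The cap has measure
\(\int_0^{\lambda\pi}\sin^{d-1}t\,dt\big/\int_0^\pi\sin^{d-1}t\,dt\).
Concavity gives \(\sin\lambda t\ge\lambda\sin t\) on \([0,\pi]\), so the
numerator is
\(\lambda\int_0^\pi\sin^{d-1}(\lambda t)\,dt
\ge\lambda^d\int_0^\pi\sin^{d-1}t\,dt\).
\end{proof}

\paragraph{Counting nearby pairs.}

\begin{proposition}[Lower bound for the distance]
\label{prop:distance}
For \(1\le m<n\) and \(0<\rho\le\pi\),
\[
 \dgh(\Sph^m,\Sph^n)\ge\arcsin\bigl((\rho/\pi)^{m/n}\bigr)-\rho.
\]
\end{proposition}

\begin{proof}
Let \(r>\dgh(\Sph^m,\Sph^n)\) and \(s:=r+\rho\). It suffices to show that
\(s\ge\arcsin((\rho/\pi)^{m/n})\), so we may assume \(s\le\pi/2\). Embed
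both spheres isometrically in a metric space \(Z\), at Hausdorff distance
less than \(r\), and consider the closed set
\[
 E:=\{(x,y)\in\Sph^n\times\Sph^m:d_Z(x,y)\le s\}.
\]
Every \(x\in\Sph^n\) is within \(r\) of a point of \(\Sph^m\), so the
section of \(E\) over \(x\) contains a cap of radius \(\rho\). The section
over any \(y\in\Sph^m\) has diameter at most \(2s\), by the triangle
inequality through \(y\). Fubini's theorem and Lemma~\ref{lem:diameter}
now give
\[
 (\rho/\pi)^m\le(\sigma_n\times\sigma_m)(E)\le\sin^ns.\qedhere
\]
\end{proof}

\paragraph{Choosing the radius.}

\begin{corollary}[Explicit form]
\label{cor:explicit}
For \(1\le m<n\), with \(\beta_{m,n}\) as in \eqref{eq:beta},
\[
 \frac\pi2-\dgh(\Sph^m,\Sph^n)\le\beta_{m,n}<\gamma_{m,n}.
\]
\end{corollary}

\begin{proof}
Take \(\rho:=\sqrt{m/n}\) and \(a:=\arccos((\rho/\pi)^{m/n})\).
Proposition~\ref{prop:distance} bounds the left side by \(\rho+a\).
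Integrating \(\tan t\ge t\) over \([0,a]\) gives
\[
 a^2\le-2\log\cos a=\frac mn\log\frac{\pi^2n}{m},
\]
so \(\rho+a\le\beta_{m,n}\). For the second inequality, let
\(L:=\log(en/m)\ge1\). Then
\(\log(\pi^2n/m)<L+1.3<(\sqrt L+0.57)^2\), and \(1+0.57<\pi/2\).
\end{proof}

\paragraph{Proof of part~\ref{II} of the Main Theorem.}
The two inequalities are \eqref{eq:diameter} and
Corollary~\ref{cor:explicit}. From its formula, \(\gamma_{m,n}\) tends to
zero with \(m/n\), and is \(O_m\bigl(\sqrt{(\log n)/n}\bigr)\) for fixed
\(m\).\qed

\begin{remark}[Comparison with the cap bound]
The intermediate bound \cite[Corollary~3.6]{LMW}, stated through exact cap
volumes, is sharper than Proposition~\ref{prop:distance}, but the Main
Theorem does not need it. Its consequence for \(\dgh\) follows from the
same double count if one uses exact cap volumes and the spherical
isodiametric theorem in place of Lemma~\ref{lem:diameter}.
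\end{remark}

\section{Consequences and a numerical example}
\label{sec:consequences}

It remains to compare the estimates of the last two sections.

\paragraph{The ratio.}
By \eqref{eq:diameter} and Proposition~\ref{prop:threshold}, the numerator
of \(R(m,n)\) is at most \(\pi/2\) and its denominator is at least
\(\pi/4\). Hence \(R(m,n)\le2\). When \((\log n)/m\to0\) and \(m/n\to0\),
parts~\ref{I} and~\ref{II} show that the numerator and denominator
converge to these two values, so \(R(m,n)\to2\).

\paragraph{Proof of part~\ref{III} of the Main Theorem.}
Proposition~\ref{prop:threshold}, Corollary~\ref{cor:explicit} and the
inequality \(\arcsin t\ge t\) give
\begin{equation}
\label{eq:gap}
 \dgh(\Sph^m,\Sph^n)-\frac12c_{m,n}\ge\frac12n^{-1/m}-\beta_{m,n}.
\end{equation}
For fixed \(m\ge3\) we have \(\beta_{m,n}=o(n^{-1/m})\), so the right side
is at least \(\frac14n^{-1/m}\) for all large \(n\).\qed

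\medskip
This completes the proof of the Main Theorem. We end with the explicit
constants.

\begin{corollary}[An explicit threshold]
Part~\ref{III} holds with \(N_m=\lceil m\,36^{2m/(m-2)}\rceil\).
\end{corollary}

\begin{proof}
If \(n\ge N_m\), then \(\tau:=(n/m)^{(m-2)/(2m)}\ge36\). Since \(m\ge3\),
we have \(\log(n/m)\le6\log\tau\). Also \(m^{1/m}<3/2\) and
\(\log\pi^2<3\). Therefore
\[
 n^{1/m}\beta_{m,n}
 =\frac{m^{1/m}}{\tau}\left(1+\sqrt{\log\frac{\pi^2n}{m}}\right)
 \le\frac{3}{2\tau}\left(1+\sqrt{3+6\log\tau}\right).
\]
The last expression decreases for \(\tau\ge1\). At \(\tau=36\) it is less
than \(\frac1{24}(1+5)=\frac14\), because \(\log36<3.6\). Now apply
\eqref{eq:gap}.
\end{proof}

\begin{remark}[A numerical example]
For \(m=2026\) and \(n=2026^2\), Corollary~\ref{cor:explicit} gives
\(\dgh(\Sph^m,\Sph^n)>1.4786\), and Proposition~\ref{prop:threshold} gives
\(\frac12c_{m,n}<0.8467\). Thus \(R(m,n)>1.746\), compared with the bound
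\(1.737\) in \cite{LMW}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Polymath}
H.~Adams, J.~Bush, N.~Clause, F.~Frick, M.~G\'omez, M.~Harrison,
R.~A.~Jeffs, E.~Lagoda, S.~Lim, F.~M\'emoli, M.~Moy, N.~Sadovek,
M.~Superdock, D.~Vargas-Rosario, Q.~Wang and L.~Zhou,
\emph{Gromov--Hausdorff distances, Borsuk--Ulam theorems, and
Vietoris--Rips complexes}, Algebr. Geom. Topol., to appear.

\bibitem{ABF}
H.~Adams, J.~Bush and F.~Frick,
\emph{The topology of projective codes and the distribution of zeros of
odd maps}, Michigan Math. J. 74 (2024), 775--796.

\bibitem{AC}
M.~O.~Albertson and K.~L.~Collins,
\emph{Homomorphisms of 3-chromatic graphs},
Discrete Math. 54 (1985), 127--132.

\bibitem{ABV}
J.~Arias-de-Reyna, K.~Ball and R.~Villa,
\emph{Concentration of the distance in finite dimensional normed spaces},
Mathematika 45 (1998), 245--252.

\bibitem{BN}
A.~Barg and D.~Yu.~Nogin,
\emph{Bounds on packings of spheres in the Grassmann manifold},
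IEEE Trans. Inform. Theory 48 (2002), 2450--2454.

\bibitem{BS}
K.~J.~B\"or\"oczky and \'A.~Sagmeister,
\emph{The isodiametric problem on the sphere and in the hyperbolic space},
arXiv:1812.09753.

\bibitem{BBI}
D.~Burago, Yu.~Burago and S.~Ivanov,
\emph{A Course in Metric Geometry}, American Mathematical Society, 2001.

\bibitem{CCC}
X.~Cabr\'e, M.~Cozzi and G.~Csat\'o,
\emph{A fractional Michael--Simon Sobolev inequality on convex
hypersurfaces}, arXiv:2004.13129.

\bibitem{EG}
L.~C.~Evans and R.~F.~Gariepy,
\emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{HJ}
M.~Harrison and R.~A.~Jeffs,
\emph{Quantitative upper bounds on the Gromov--Hausdorff distance between
spheres}, preprint, 2023.

\bibitem{LMS}
S.~Lim, F.~M\'emoli and Z.~Smith,
\emph{The Gromov--Hausdorff distance between spheres},
Geom. Topol. 27 (2023), 3733--3800.

\bibitem{LMW}
S.~Lim, F.~M\'emoli and Q.~Wang,
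\emph{Gromov--Hausdorff distances between spheres: asymptotics and
Vietoris--Rips coindex bounds}, arXiv:2609.07778.

\bibitem{Matousek}
J.~Matou\v{s}ek,
\emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{McMullen}
P.~McMullen,
\emph{New combinations of convex sets}, Geom. Dedicata 78 (1999), 1--19.

\end{thebibliography}

\end{document}
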